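\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lab}{\mathcal{L}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dist}{\mathrm{dist}}

\title{Nearly tight hardness for packing set multiway cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the set multiway cut packing problem, each of $k$ commodities in an undirected $n$-vertex graph specifies some disjoint sets of terminals. We must choose for every commodity a cut that separates its sets, while keeping the largest number of cuts through one edge as small as possible. Equivalently, we must complete a partial labeling of the vertices by strings so as to minimize the largest Hamming distance across an edge. Rabani, Schulman and Swamy (SODA'08) introduced this labeling problem, and randomized rounding approximates it within $O(\log n/\log\log n)$. Barman and Chawla (SODA'09) achieved a constant factor when every terminal set is a single vertex. To our knowledge, a constant factor for the labeling problem itself had not been ruled out.

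We show that randomized rounding is nearly optimal. For every $\eps>0$, the problem has no $(\log n)^{1-\eps}$-approximation unless NP has quasi-polynomial time algorithms. Every constant factor is NP-hard. Both statements hold for binary labels and unit capacities, even when each commodity separates one set from a sink shared by all commodities. The reduction combines a gadget from dimension theory with a proof system that is sound against long lists of answers. We also show that the integrality gap of the natural linear program is $\Theta(\log n/\log\log n)$.
\end{abstract}

\section{Introduction}

We study the approximability of the {\em set multiway cut packing} problem (SMCP). An instance consists of a graph with edge capacities and $k$ commodities, each of which is a family of disjoint terminal sets. A solution cuts apart the sets of each commodity. Its cost is the largest ratio between the number of cuts that use an edge and the capacity of that edge.

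The problem comes from the work of Rabani, Schulman and Swamy~\cite{RSS08} on labeling taxonomies. There every vertex has $k$ attributes, some of them unknown, and the unknown values must be filled in so that no two neighbors differ in many attributes. Each attribute is a commodity, and the vertices known to share a value form a terminal set. Rabani et al.\ gave an $O(\log^2k)$-approximation on trees. On general graphs they used randomized rounding to get a ratio of $O(\log n/\log\log n)$.

Barman and Chawla~\cite{BC09} showed that much more is possible when every terminal set is a single vertex. They obtain load $8\,\OPT+4$, and $\OPT+2$ when each commodity separates a source from a common sink. They observed that the labeling problem does not reduce to this case by merging terminals, and they expected that their method, which rests on laminar families, would not extend to it. This left the main question open: does the labeling problem have a constant-factor approximation, or any approximation substantially better than randomized rounding? The strongest lower bound that we know of is the factor of $2$ that follows from the NP-hardness proof in~\cite{BC09}.

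\medskip
{\bf Our results \& techniques.} We show that the answer is no. Unless NP has quasi-polynomial time algorithms, the SMCP cannot be approximated within $(\log n)^{1-\eps}$ for any $\eps>0$. The hard instances have a common sink, and differ from the instances solved within an additive $2$ in~\cite{BC09} only in that the sources are sets. The lower bound also applies to the more general multicut packing problem of~\cite{RSS08}, which has an $O(\log n)$-approximation. It therefore determines the exponent of $\log n$ for both problems.

The main obstacle is that cuts cannot express a choice between a few alternatives. Given two solutions, we may intersect their source sides, commodity by commodity, and obtain a new solution with at most twice the load. A gadget with a gap of $d$ must therefore tolerate a mixture of about $d$ honest solutions. Our reduction works with such mixtures throughout, and has two parts.

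The first part is a gadget in which $d$ is the dimension of a cube. The cube is covered by many small source sets, called cells. If all cells are cut off from the sink, and no vertex is on the source side of too many cuts, then the Hex theorem forces load $\Omega(d)$. On the other hand, there are many families of cells, one for each {\em label}, such that dropping any one family lowers the load to $O(\log d)$. A cell belongs to fewer than $2d$ of these families. Thus a solution of small load must drop some cell, and in doing so it names a short list of labels.

The second part is a proof system that is sound against such lists. The gadget has size roughly $L^d$ when there are $L$ labels, and we want $d$ to be almost $\log n$. So we can afford only $L=2^{d^{\eps}}$ labels. Hashing handles lists of size $s$ using about $2^s$ labels, which is too many when $s=d$. We instead let a label be a path in a tree of adaptively chosen questions. A list of $s^h$ paths in a tree of depth $h$ can be replaced by lists of at most $s$ answers at separate nodes, and each of these can be hashed. The prover chooses the nodes, and we control this freedom using expansion and parallel repetition.

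\medskip
{\bf Related work.} Rabani et al.~\cite{RSS08} proved an $\Omega(\log k)$ integrality gap on trees. We give a gap of $k/2$ on general graphs. For packing paths in directed graphs, Chuzhoy, Guruswami, Khanna and Talwar~\cite{CGKT07} showed that randomized rounding is optimal. For $0$-extension, a labeling problem whose objective is the sum of the edge costs, nearly tight hardness was recently obtained by Chen and Zhu~\cite{CZ26}. Topology has been used for other min-max metric problems: Haney et al.~\cite{HLMPRS19} derive integrality gaps for graph retraction from Sperner's lemma, and the reductions in~\cite{MS08,BGM19} concern low-distortion embeddings and maps to spheres.

The idea behind our gadget is due to Balitskiy and Berdnikov~\cite{BB20}. Building on examples of Gromov and Guth, they put a metric on the $d$-ball that is globally $d$-dimensional, in the sense of Urysohn width, although each unit ball is close to a complex of dimension $O(\log d)$. Our map $\Phi$ is an explicit version of their dimension-halving recursion. We add the cells and labels that turn it into a statement about packing cuts. The two-prover game in Section~\ref{sec:game} is a standard algebraic construction (see~\cite{RS97,AS03,MR10}); we include a proof because we need its expansion as well as its soundness. The subset-by-subset analysis in Section~\ref{sec:general} is similar in spirit to the use of blockwise density in~\cite{GLMWZ16}.

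\section{Definitions and results}

Let $G=(V,E)$ be an undirected graph with $n$ vertices and positive integer capacities $c_e$. In the SMCP, commodity $a\in[k]$ is a family of disjoint subsets of $V$. A solution consists of edge sets $E_1,\dots,E_k$ such that no path in $G-E_a$ joins two different sets of commodity $a$. The {\em load} of $e$ is the number of sets $E_a$ containing it, and its {\em relative load} is the load divided by $c_e$. We minimize the largest relative load, and call the optimum $\OPT$. In {\em multicut packing}, a commodity is an arbitrary collection of vertex pairs to be separated.

In the {\em common-sink} SMCP, commodity $a$ consists of a source set and the singleton $\{t\}$, where the sink $t$ is the same for all $a$. Here a solution may be described by vertex sets $C_a$ that contain the respective source sets and avoid $t$: take the vertices that cannot reach $t$ in $G-E_a$. We call these sets cuts as well. A cut {\em crosses} an edge if it contains exactly one endpoint. All logarithms are to base $2$.

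Our first lemma describes the gadget.

\begin{lemma}\label{lem:gadget}
Let $d\ge2$ be a power of two, $\Lab$ a set of $L$ labels, and $R$ a positive integer. In time $(dLR)^{O(d\log d)}$ one can construct a graph $H$ and a set $\Q$ of $(dLR)^{O(d)}$ cells. Each cell $Q$ has a nonempty set $T_Q$ of vertices and a list $J(Q)\subseteq\Lab$ with $|J(Q)|<2d$, and the following hold.
\begin{enumerate}
\item[(i)] For every $j\in\Lab$ there are cuts $C_{Q,r}\supseteq T_Q$, one for each $r\in[R]$ and each cell $Q$ with $j\notin J(Q)$, such that every vertex lies in at most $2dR$ of them and every edge is crossed by at most $12\log d+2$ of them.
\item[(ii)] Let $(C_a)$ be a finite family of cuts, and let $Q\mapsto a(Q)$ be an at most $R$-to-one map with $T_Q\subseteq C_{a(Q)}$ for all $Q\in\Q$. If every vertex lies in at most $d^2R$ of the cuts, then some edge is crossed by at least $d/3$ of them.
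\end{enumerate}
\end{lemma}

Next we define the object that tells us how to connect copies of the gadget.

\begin{definition}
A {\em $d$-list system} consists of finite sets $\Psi$ of tests, $\Lab$ of labels, $\Omega$ of seeds and $\Y$ of items, together with an item $y(\psi,J,\omega)$ for every test $\psi$, list $J\subseteq\Lab$ with $|J|<2d$, and seed $\omega$.
\begin{itemize}
\item The system is {\em concentrated} if there are a set $Z\subseteq\Y$ with $|Z|\le|\Y|/d$ and a label $j(\psi)$ for each test, such that $y(\psi,J,\omega)\in Z$ whenever $j(\psi)\in J$.
\item The system is {\em spread} if, for every choice of a list $J(\psi)$ for each test, the distribution of $y(\psi,J(\psi),\omega)$ is within total variation distance $1/4$ of the uniform distribution on $\Y$. Here $\psi$ and $\omega$ are independent and uniform.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:lists}
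Given a 3-CNF formula of sufficiently large size $N$, one can construct a $d$-list system that is concentrated if the formula is satisfiable and spread otherwise, in each of the following settings.
\begin{enumerate}
\item[(a)] The number $d\ge2$ is a fixed power of two. Then $|\Lab|$ is constant and the time is polynomial in $N$.
\item[(b)] We have $d=s^h/2$, where $h$ is a fixed positive integer and $s\ge(\log N)^{9h}$ is a power of two. Then $|\Lab|\le2^{s^3}$ and the time is $2^{O(ds^4)}$.
\end{enumerate}
In both cases the time includes writing down the whole system.
\end{lemma}

Sections~\ref{sec:gadget} and~\ref{sec:lists} prove the two lemmas. In Section~\ref{sec:hardness} we combine them to obtain our main result.

\begin{theorem}\label{thm:main}
For every $\eps>0$, the common-sink SMCP with unit capacities has no polynomial-time $(\log n)^{1-\eps}$-approximation unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\mathrm{polylog}\,N})$. Approximating it within any constant factor is NP-hard. The same therefore holds for the SMCP and for multicut packing.
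\end{theorem}

The linear programming relaxation asks for lengths $x_{a,e}\ge0$ such that
\begin{equation}\tag{\bf LP}\label{eq:LP}
\sum_a x_{a,e}\le c_e\quad\forall e\in E,\qquad\qquad
\sum_{e\in P}x_{a,e}\ge1\quad\forall a\in[k],\ P\in\mathcal P_a ,
\end{equation}
where $\mathcal P_a$ is the set of paths that commodity $a$ must cut. The next theorem, proved in Section~\ref{sec:LP}, shows that Theorem~\ref{thm:main} is nearly tight. Its algorithmic part is the randomized rounding approach of~\cite{RSS08}, applied directly to terminal sets.

\begin{theorem}\label{thm:LP}
The SMCP has a randomized $O(\log n/\log\log n)$-approximation, and multicut packing has a randomized $O(\log n)$-approximation. For every $k$ there is an SMCP instance with $k$ commodities for which \eqref{eq:LP} is feasible but $\OPT\ge k/2=\Omega(\log n/\log\log n)$.
\end{theorem}

\section{The cube gadget (proof of Lemma~\ref{lem:gadget})}\label{sec:gadget}

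We first describe the graph and its cells, and then prove the two properties. Distances in this section are $\ell_\infty$ distances. Identify $\Lab$ with $\{0,\dots,L-1\}$ and put
\[
\ell=\log d,\qquad \Lambda=8dL,\qquad \gamma=\frac1{64d^2R},\qquad W=24d^3R^2 .
\]

\subsection{The construction}

For even $m\le d$, define $\tau:\RR^m\to\RR^{m/2}$ by
\[
\tau_c(z)=\Lambda\sum_{p=1}^m\max\bigl\{0,\ 1-2d\cdot\dist(z_p,\ \Z+c/d)\bigr\},\qquad c=0,\dots,m/2-1 .
\]
We call $c$ a {\em phase}. Up to scaling, $\tau_c$ is a continuous count of the coordinates that are close to phase $c$. Each coordinate contributes to at most one phase, so $\sum_c\tau_c(z)\le\Lambda m$ and
\begin{equation}\label{eq:min}
\min_c\tau_c(z)\le2\Lambda .
\end{equation}
A coordinate within $1/(4d)$ of $\Z+c/d$ contributes at least $\Lambda/2$ to $\tau_c$. The map $\tau$ is $2d^2\Lambda$-Lipschitz.

For $x\in\RR^d$ let $\Phi^0(x)=x$ and $\Phi^{i+1}(x)=\tau(\Phi^i(x))$. Set
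\[
\Phi(x)=\bigl(\Phi^0(x),\Phi^1(x),\dots,\Phi^\ell(x)\bigr)\in\RR^d\times\RR^{d/2}\times\dots\times\RR=\RR^{2d-1}.
\]
We refer to the factors as layers $0,\dots,\ell$. The purpose of layer $i+1$ is that a rough knowledge of it identifies a phase that almost all coordinates of layer $i$ avoid.

The vertices of $H$ are the points of the grid of mesh $\gamma/(2d^2\Lambda)^\ell$ in $[0,W]^d$. Two vertices are adjacent if they are corners of a common grid cube. The image of a grid cube under $\Phi$ has diameter at most $\gamma$.

The cells come from the usual cover of space by shifted cubes. For $g\in\{0,\dots,2d-1\}$, a {\em cell of color $g$} is a cube
\[
Q=\prod_{p=1}^{2d-1}\bigl[\,4g+8dn_p+\tfrac32,\ \ 4g+8d(n_p+1)-\tfrac32\,\bigr],\qquad n_p\in\Z .
\]
Let $Q^+$ be the closed $1$-neighborhood of $Q$. It has side $8d-1$, and the cubes $Q^+$ of any one color are pairwise disjoint. A real number is at distance less than $2$ from $4g+8d\Z$ for at most one $g$, and there are more colors than coordinates. Hence
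\begin{equation}\label{eq:cover}
\text{every ball of radius $1/2$ in $\RR^{2d-1}$ is contained in a cell.}
\end{equation}
Let $T_Q$ be the set of vertices $x$ with $\Phi(x)\in Q$, and let $\Q$ be the set of cells with $T_Q\ne\emptyset$. Since $\Phi$ maps $[0,W]^d$ into $[0,W+d\Lambda]^{2d-1}$, we have $|\Q|\le(dLR)^{O(d)}$. The number of vertices, and the construction time, is $(dLR)^{O(d\log d)}$.

The {\em walls} of a label $j$ are the hyperplanes on which some coordinate takes a fixed value in $8dj+\Lambda\Z$. They divide $\RR^{2d-1}$ into cubes of side $\Lambda$, called the {\em blocks} of $j$. Let $J(Q)$ be the set of labels having a wall that meets $Q^+$. Each side of $Q^+$ contains at most one multiple of $8d$, so $|J(Q)|\le2d-1$.

\subsection{Packing the cuts of one label}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}(i)]
Fix $j$. We assign phases $c_0,\dots,c_\ell$ to each block of $j$. For $i<\ell$, consider the layer-$(i+1)$ coordinates of the lowest corner of the block, and let $c_i$ be the index of a smallest one. Let $c_\ell=0$. If $\Phi(x)$ lies in the block, then \eqref{eq:min} gives
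\[
\tau_{c_i}(\Phi^i(x))\le\min_c\tau_c(\Phi^i(x))+\Lambda\le3\Lambda\qquad(i<\ell).
\]
Call a coordinate of $\Phi(x)$ in layer $i$ {\em critical} if it is within $1/(4d)$ of $\Z+c_i/d$. Each layer $i<\ell$ has at most six critical coordinates, and layer $\ell$ has only one coordinate. So there are at most $6\ell+1$ critical coordinates.

Let $Q$ be a cell of color $g$ with $j\notin J(Q)$. Then $Q^+$ lies in the interior of a single block, and we use the phases of that block. For $r\in[R]$ define the offset
\[
\theta(g,r)=4\gamma\,(gR+r)\in(0,\tfrac1{8d}] .
\]
Let $B_{Q,r}$ be the smallest closed box containing $Q$ whose endpoints in every layer-$i$ coordinate belong to $\Z+c_i/d+\theta(g,r)$. Then $Q\subseteq B_{Q,r}\subseteq Q^+$. Let $C_{Q,r}$ be the set of vertices $x$ with $\Phi(x)\in B_{Q,r}$. This set contains $T_Q$. A vertex lies in at most one of these cuts for each pair $(g,r)$, and hence in at most $2dR$ of them.

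Now let $xx'$ be an edge, and consider the cuts that contain $x$ but not $x'$. All their cells lie in the same block, namely the one whose interior contains $\Phi(x)$. For each such cut, some coordinate of $\Phi(x)$, say in layer $i$, is within $\gamma$ of $\Z+c_i/d+\theta(g,r)$. This coordinate is critical, since $\theta(g,r)+\gamma\le1/(4d)$. It determines the pair $(g,r)$, because distinct offsets differ by at least $4\gamma$. The color $g$ and the point $\Phi(x)$ then determine $Q$. So at most $6\ell+1$ cuts contain $x$ but not $x'$. The same holds with $x$ and $x'$ exchanged.
\end{proof}

\subsection{Cutting off every cell}

We use the $d$-dimensional Hex theorem~\cite{Gal79} in the following form. It follows from the discrete version by taking a grid finer than the Lebesgue number of the cover.

\begin{fact}\label{fact:hex}
If a $d$-dimensional cube is covered by $d$ relatively open sets, then one of them contains a path joining two opposite facets.
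\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}(ii)]
Suppose that every edge is crossed by fewer than $d/3$ cuts. Let $F_a:[0,W]^d\to[0,1]$ be the indicator of $C_a$, extended multilinearly on each grid cube, and let $F=(F_a)$. If a point $p$ lies in a grid cube with a corner $x$, then $F(p)$ is a convex combination of the values at $x$ and its neighbors. Therefore
\[
\|F(p)-F(x)\|_1<d/3\qquad\text{and}\qquad\|F(p)\|_1\le d^2R .
\]
As $F(x)$ is a $0/1$ vector, fewer than $d$ coordinates of $F(p)$ lie in $[1/3,2/3]$.

Choose $d$ distinct numbers $\rho\in[1/3,2/3]$. The corresponding open sets $\{p: F_a(p)\ne\rho\text{ for all }a\}$ cover the cube. By Fact~\ref{fact:hex}, one of them contains a path joining two opposite facets. Along this path the set $A=\{a:F_a(p)>\rho\}$ does not change, and $|A|\le3d^2R$.

Let $p$ be a point on the path. By \eqref{eq:cover}, $\Phi$ maps a grid cube containing $p$ into some cell $Q$. All corners of that grid cube are in $T_Q$, so $F_{a(Q)}(p)=1$ and $a(Q)\in A$. Moreover, $p=\Phi^0(p)$ lies in the projection of $Q$ to layer $0$. The path is thus covered by at most $R|A|\le3d^2R^2$ cubes of side less than $8d$. These cannot span a distance of $W=24d^3R^2$, a contradiction.
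\end{proof}

\section{Constructing list systems (proof of Lemma~\ref{lem:lists})}\label{sec:lists}

We start with a two-prover game. We then treat lists of constant size, which introduces the hashing step, and finally the general case. In this section norms and inner products are taken with respect to uniform probability measures.

A {\em projection game} $\G$ has question sets $\sU$ and $\sV$, a set $\Xi$ of ports, and answer sets $\Sigma$ and $\Gamma$. Each pair $(u,\xi)\in\sU\times\Xi$ specifies a question $v(u,\xi)\in\sV$ and a map $\pi_{u,\xi}:\Sigma\to\Gamma$. We require that $v(u,\xi)$ be uniform when $(u,\xi)$ is uniform. The {\em value} of the game is
\[
\val(\G)=\max_{a:\sU\to\Sigma,\ f:\sV\to\Gamma}\ \Pr_{u,\xi}\bigl[\pi_{u,\xi}(a(u))=f(v(u,\xi))\bigr].
\]
We write $\lambda(\G)$ for the norm of the operator $L^2(\sV)\to L^2(\sU)$ that sends $f$ to $u\mapsto\Ex_\xi f(v(u,\xi))-\Ex f$. In a product of games the questions are drawn independently and the provers must win every coordinate. We use two published results.

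\begin{fact}[Dinur and Steurer~\cite{DS14}]\label{fact:rep}
If $\G$ is a projection game with $\val(\G)\le\rho$, then $\val(\G^{\otimes m})\le(4\rho)^{m/4}$.
\end{fact}

\begin{fact}[Line-point test; Harsha, Kumar, Saptharishi and Sudan~\cite{HKSS23}]\label{fact:ldt}
There is a constant $\kappa>0$ such that the following holds whenever $(\Delta/q)^\kappa<\delta<1$. Suppose that $f:\F_q^m\to\F_q$ agrees with each polynomial of degree at most $\Delta$ on at most a $\rho$ fraction of the points. Then, on average over a uniformly random line, the best agreement of $f$ with a polynomial of degree at most $\Delta$ on that line is at most $\rho+\delta$.
\end{fact}

\subsection{An expanding game}\label{sec:game}

\begin{lemma}\label{lem:game}
There is $\beta=O(\log^8N)$ for which the following holds. Given a 3-CNF formula of size $N$ and an integer $b\ge1$, one can construct in time $2^{O(\beta b)}$ a projection game $\G$ with $\lambda(\G)\le2^{-b}$, whose value is $1$ if the formula is satisfiable and at most $2^{-b}$ otherwise. All five sets of the game have size at most $2^{\beta b}$. The sizes $|\sU|$ and $|\Gamma|$ are powers of two and are at least $2^b$.
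\end{lemma}

\begin{proof}
Index the variables by $\{0,1\}^\mu$, where $\mu=\lceil\log N\rceil$. Put $m=3\mu+3$, $\Delta=3m$ and $\delta=2^{-b-2}$. Let $\F=\F_q$, where $q$ is the least power of two above $(m/\delta)^C$ for a large absolute constant $C$. In this proof, {\em low degree} means total degree at most $\Delta$.

{\em The check.} Write $w\in\F^m$ as $(x_1,x_2,x_3,e_1,e_2,e_3)$ with $x_i\in\F^\mu$ and $e_i\in\F$. Let $\phi$ be the multilinear polynomial that, at Boolean $w$, indicates whether the formula has the clause ``for some $i$, variable $x_i$ has value $e_i$''. Fix distinct nonzero $t_1,\dots,t_m\in\F$. A polynomial $P$ on $\F^{m+1}$ {\em passes at $w$} if
\begin{equation}\label{eq:check}
\phi(w)\prod_{i=1}^3\bigl(P(x_i,\mathbf 0)-e_i\bigr)=\sum_{r=1}^m(w_r^2-w_r)\,P(w,t_r).
\end{equation}

Suppose the formula is satisfiable, and let $A$ be the multilinear extension of a satisfying assignment. The polynomial $\phi(w)\prod_i(A(x_i)-e_i)$ has degree at most $2m$ and vanishes on $\{0,1\}^m$. By successive division it equals $\sum_r(w_r^2-w_r)H_r(w)$ with $\deg H_r\le2m$. Interpolating $P(w,0)=A(x_1)$ and $P(w,t_r)=H_r(w)$ in the last variable gives a low-degree $P$ that passes everywhere.

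Conversely, if $P$ passes at every Boolean $w$, then the values $P(x,\mathbf 0)$ satisfy the formula, with non-Boolean values replaced arbitrarily. So for an unsatisfiable formula and a low-degree $P$, the two sides of \eqref{eq:check} are distinct polynomials of degree at most $10m$. By the Schwartz--Zippel lemma, $P$ passes for at most a $10m/q$ fraction of the points $w$.

{\em The game.} Let $\sV=\F^{m+1}$, $\sU=\F^m\times\sV\times\sV$ and $\Gamma=\F$. For $u=(w,p,p')$ let $M_u:\F^7\to\sV$ be the linear map with columns
\[
(x_1,\mathbf 0),\quad(x_2,\mathbf 0),\quad(x_3,\mathbf 0),\quad(w,0),\quad(\mathbf 0,1),\quad p,\quad p' .
\]
The ports are the vectors $\xi\in\F^7$ whose {\em tail} $(\xi_6,\xi_7)$ is nonzero, and $v(u,\xi)=M_u\xi$. Let $\Sigma$ be the set of low-degree polynomials on $\F^7$. Writing $\mathbf e_1,\dots,\mathbf e_7$ for the standard basis, call $a\in\Sigma$ {\em valid} for $u$ if \eqref{eq:check} holds with $a(\mathbf e_i)$ in place of $P(x_i,\mathbf 0)$ and $a(\mathbf e_4+t_r\mathbf e_5)$ in place of $P(w,t_r)$. Thus $P\circ M_u$ is valid exactly when $P$ passes at $w$. We put $\pi_{u,\xi}(a)=a(\xi)$, after replacing an invalid $a$ by the valid polynomial $e_1\xi_1$.

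The size bounds hold because $\log|\Sigma|=O(m^7\log q)$ and $\log q=O(b+\log m)$. A satisfiable formula gives value $1$. For each port, $M_u\xi$ is uniform. If two ports have linearly independent tails, their images are independent. The tails of two random ports are dependent with probability $1/(q+1)$. Hence every real $f$ of mean zero satisfies $\Ex_u(\Ex_\xi f(M_u\xi))^2\le\|f\|_2^2/q$, and $\lambda(\G)\le2^{-b}$.

{\em Soundness.} Let the formula be unsatisfiable. Fix strategies $u\mapsto a_u$ and $f$, where we may assume that all $a_u$ are valid. Let $P_1,\dots,P_D$ be the low-degree polynomials that agree with $f$ on at least a $\delta$ fraction of $\sV$. Two of them agree on at most a $\Delta/q$ fraction, so inclusion--exclusion gives $D\le2/\delta$. Let $X$ be the set of points where $f$ agrees with some $P_i$.

Except with probability $10mD/q$, no $P_i$ passes at $w$. In that case $a_u$ differs from each $P_i\circ M_u$, and agrees with it on at most a $2\Delta/q$ fraction of the ports. So the probability of winning with $M_u\xi\in X$ is at most $16mD/q$.

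To bound the remaining wins, let $f'(v)=f(v)$ for $v\notin X$ and $f'(v)=v_1^{\Delta+1}$ for $v\in X$. A low-degree polynomial agrees with $f'$ on at most a fraction $\delta+(\Delta+1)/q\le2\delta$ of $\sV$. We can sample a uniform port $\xi$ by choosing two random ports with independent tails and then a uniform point on the line through them. With probability at least $1-1/q$, the map $M_u$ is injective on this line, and its image is then a uniformly random line in $\sV$. By Fact~\ref{fact:ldt}, $\Pr[a_u(\xi)=f'(M_u\xi)]\le3\delta+1/q$. Altogether the value is at most $3\delta+(16mD+1)/q\le4\delta=2^{-b}$.
\end{proof}

\subsection{Short lists}\label{sec:short}

Fix an integer $s$ and a power of two $K$. Consider a projection game in which $|\Gamma|\ge\max(K,2s)$ is a power of two. Regard $\Gamma$ as a field and fix a subset $\Gamma_0$ of size $|\Gamma|/K$. A {\em token} is a pair $(v,g)$, where $v\in\sV$ and $g$ is a univariate polynomial over $\Gamma$ of degree less than $2s$. We say that $g$ {\em marks} a subset of $\Gamma$ if it maps that subset into $\Gamma_0$. A uniform $g$ marks any $2s$ distinct elements independently, each with probability $1/K$.

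For $u\in\sU$ and $S\subseteq\Sigma$ with $|S|\le s$, we {\em plant a token for $(u,S)$} as follows. Choose a uniform port $\xi$, let $v=v(u,\xi)$, and choose $g$ uniformly among the polynomials that mark $\pi_{u,\xi}(S)$. The number of these polynomials divides the total number of polynomials, so the token can be sampled exactly from a uniform seed consisting of a port and a polynomial. Its density with respect to the uniform distribution is $1+A_u+B_{u,S}$, where
\begin{align*}
A_u(v)&=|\sV|\cdot\Pr_\xi[v(u,\xi)=v]-1,\\
B_{u,S}(v,g)&=|\sV|\cdot\Ex_\xi\Bigl[\one\{v(u,\xi)=v\}\bigl(K^{|\pi_{u,\xi}(S)|}\,\one\{g\text{ marks }\pi_{u,\xi}(S)\}-1\bigr)\Bigr].
\end{align*}
The next lemma shows that a bias in the terms $B$ yields a strategy for the game.

\begin{lemma}\label{lem:hash}
Let $(\G_\alpha)_{\alpha\in I}$ be games as above. Let $w(\mathbf u,\mathbf S)\ge0$ be weights on tuples of questions $\mathbf u=(u_\alpha)$ and tuples $\mathbf S=(S_\alpha)$ of answer sets of size at most $s$, with $\sum_{\mathbf S}w(\mathbf u,\mathbf S)\le1$ for every $\mathbf u$. Then
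\[
\Bigl\|\,\Ex_{\mathbf u}\sum_{\mathbf S}w(\mathbf u,\mathbf S)\bigotimes_{\alpha\in I}B_{u_\alpha,S_\alpha}\Bigr\|_2^2\ \le\ (s^2K^s)^{|I|}\ \val\Bigl(\bigotimes_{\alpha\in I}\G_\alpha\Bigr).
\]
\end{lemma}

\begin{proof}
For $I=\emptyset$ the right side is $1$ and the claim is clear. In a single game, $2s$-wise independence gives
\[
\langle B_{u,S},B_{u',S'}\rangle=|\sV|\cdot\Ex_{\xi,\xi'}\Bigl[\one\{v(u,\xi)=v(u',\xi')\}\bigl(K^{|\pi_{u,\xi}(S)\cap\pi_{u',\xi'}(S')|}-1\bigr)\Bigr].
\]
The last factor lies in $[0,K^s]$, and it is zero when the two projected sets are disjoint. The function $|\sV|\cdot\one\{v(u,\xi)=v(u',\xi')\}$ is the density of the following experiment: draw $(u,\xi)$ uniformly, and then draw $(u',\xi')$ uniformly among the pairs with the same question $v$.

Run this experiment independently for all $\alpha$. Draw $\mathbf S$ according to $w(\mathbf u,\cdot)$ and $\mathbf S'$ according to $w(\mathbf u',\cdot)$, assigning any missing probability to the tuple of empty sets. Let $p$ be the probability that the projected sets intersect in every coordinate. Expanding the squared norm shows that it is at most $K^{s|I|}p$.

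Now consider the product game. The first prover draws $\mathbf S$ and answers with a random element of each $S_\alpha$. The second prover, who knows the questions $v_\alpha$, draws the pairs $(u'_\alpha,\xi'_\alpha)$ and the tuple $\mathbf S'$, and answers with a random element of each $\pi_{u'_\alpha,\xi'_\alpha}(S'_\alpha)$. For an empty set they answer arbitrarily. They win with probability at least $p\,s^{-2|I|}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lists}(a)]
Take $s=2d$ and $K=d$. The PCP theorem and parallel repetition~\cite{ALMSS98,Raz98}, applied to a regular formula~\cite{Fei98}, give in polynomial time a biregular projection game with answer sets of constant size. Its value is $1$ in the satisfiable case and at most $1/(4s^2K^s)$ otherwise. Pad $\Gamma$ to a suitable power of two. Let $\Psi=\sU$ and $\Lab=\Sigma$, let $\Y$ be the set of tokens, and let $y(u,J,\omega)$ be the token planted for $(u,J)$ with seed $\omega$.

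If $(a,f)$ is a perfect strategy, take $j(u)=a(u)$ and $Z=\{(v,g):g\text{ marks }f(v)\}$. This set has density $1/d$, so the system is concentrated. If the formula is unsatisfiable, fix any lists $J(u)$. Since $\Ex_uA_u=0$, the resulting item has density $1+\Ex_uB_{u,J(u)}$. By Lemma~\ref{lem:hash} the second term has $L^2$ norm at most $1/2$, so the total variation distance is at most $1/4$.
\end{proof}

\subsection{The general case}\label{sec:general}

Let $2d=s^h$, and let $K$ be the least power of two that is at least $2hd^2$. We take games $\G_1,\dots,\G_h$ from Lemma~\ref{lem:game}, with parameters defined in order by
\begin{equation}\label{eq:b}
n_i=|\Sigma_1|\cdots|\Sigma_{i-1}|,\qquad b_i=2+8h\bigl\lceil\log(32hd\,sK^sn_i)\bigr\rceil .
\end{equation}

{\em Labels and tests.} Let $\Lab=\Sigma_1\times\dots\times\Sigma_h$. We view the labels as the leaves of a tree whose $n_i$ nodes at level $i\in[h]$ are the prefixes of length $i-1$. The children of a level-$i$ node correspond to the answers in $\Sigma_i$.

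A test assigns a question in $\sU_i$ to each node at level $i$. To define it, regard $\sU_i$ as a field and identify the nodes of that level with distinct field elements, which is possible since $n_i\le2^{b_i}\le|\sU_i|$. A test consists of one polynomial of degree less than $2d$ for each level, and the question at a node is the value of the polynomial there. Under a uniform test, any collection of nodes with at most $2d$ at each level receives independent uniform questions.

{\em Splitting a list.} Let $J\subseteq\Lab$ with $|J|<s^h$. Call a leaf {\em full} if it is in $J$, and an internal node {\em full} if it has at least $s$ full children. {\em Select} each internal node that is not full but has a full child. Its {\em answer set} consists of the answers leading to its full children, and has size less than $s$.

Every selected node has a descendant in $J$, so each level has fewer than $2d$ selected nodes. The root is not full, because $|J|<s^h$. Hence the path to a leaf in $J$ steps at some point from a node that is not full to one that is. In other words,
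\begin{equation}\label{eq:path}
\text{every path to a leaf in $J$ leaves some selected node through its answer set.}
\end{equation}

{\em Items.} There are $2d$ {\em slots} for each level. An item places a token of $\G_i$ in each slot of level $i$. Given a test $\psi$ and a list $J$, assign the selected nodes of each level, in lexicographic order, to the first slots of that level. We call these slots {\em occupied}. In an occupied slot $\alpha$ we plant a token for $(u_\alpha,S_\alpha)$, the question and answer set of its node. Every other slot receives a uniform token. The seed $\omega$ supplies independent randomness to the slots, and $y(\psi,J,\omega)$ is the resulting item.

\begin{lemma}\label{lem:conc}
If the formula is satisfiable, the system is concentrated.
\end{lemma}

\begin{proof}
Fix a perfect strategy $(a_i,f_i)$ for each $\G_i$. Let $j(\psi)$ be the leaf reached from the root by answering the question at each level-$i$ node according to $a_i$. Let $Z$ consist of the items in which, for some $i$, some slot of level $i$ holds a token $(v,g)$ with $g$ marking $f_i(v)$. The density of $Z$ is at most $2hd/K\le1/d$. If $j(\psi)\in J$, then by \eqref{eq:path} some occupied slot $\alpha$, at a level $i$, has $a_i(u_\alpha)\in S_\alpha$. The token $(v,g)$ planted there has $g$ marking $f_i(v)$, so the item is in $Z$.
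\end{proof}

\begin{lemma}\label{lem:spread}
If the formula is unsatisfiable, the system is spread.
\end{lemma}

\begin{proof}
Fix lists $J(\psi)$ and let $\psi$ be uniform. For a slot $\alpha$, write $\G_\alpha$, $\sU_\alpha$, $n_\alpha$ and $b_\alpha$ for the data of its level. Given $\psi$, the tokens are independent. So the density $\nu$ of the item is
\[
\nu=\Ex_\psi\bigotimes_\alpha\bigl(1+A_{u_\alpha}+B_{u_\alpha,S_\alpha}\bigr)=\sum_{I,I'}\nu_{I,I'},\qquad
\nu_{I,I'}=\Ex_\psi\Bigl[\bigotimes_{\alpha\in I}A_{u_\alpha}\otimes\bigotimes_{\alpha\in I'}B_{u_\alpha,S_\alpha}\Bigr].
\]
Here the terms $A$ and $B$ of an unoccupied slot are zero, and the sum is over ordered pairs of disjoint sets of slots. We have $\nu_{\emptyset,\emptyset}=1$, and we bound each of the other terms.

Fix $I$ and $I'$. For question tuples $\mathbf u$ on $I$ and $\mathbf u'$ on $I'$, and a tuple $\mathbf S$ of answer sets on $I'$, let $p(\mathbf u,\mathbf u',\mathbf S)$ be the probability that all slots of $I\cup I'$ are occupied and carry these data. Put
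\[
w_{\mathbf u}(\mathbf u',\mathbf S)=p(\mathbf u,\mathbf u',\mathbf S)\prod_{\alpha\in I\cup I'}\frac{|\sU_\alpha|}{n_\alpha}.
\]
There are at most $\prod_{I\cup I'}n_\alpha$ ways to choose distinct nodes for these slots. Each choice receives the prescribed questions with probability $\prod_{I\cup I'}|\sU_\alpha|^{-1}$. A union bound therefore gives $\sum_{\mathbf S}w_{\mathbf u}(\mathbf u',\mathbf S)\le1$. With $\mathbf u$ and $\mathbf u'$ now uniform, we can write
\[
\nu_{I,I'}=\Bigl(\prod_{\alpha\in I\cup I'}n_\alpha\Bigr)\,\Ex_{\mathbf u}\Bigl[\bigotimes_{\alpha\in I}A_{u_\alpha}\otimes F_{\mathbf u}\Bigr],\qquad
F_{\mathbf u}=\Ex_{\mathbf u'}\sum_{\mathbf S}w_{\mathbf u}(\mathbf u',\mathbf S)\bigotimes_{\alpha\in I'}B_{u'_\alpha,S_\alpha}.
\]

In a single game, the operator $\varphi\mapsto\Ex_u[\varphi(u)A_u]$ is the adjoint of the one that defines $\lambda(\G)$. Operator norms on Hilbert spaces multiply under tensor products, so
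\[
\|\nu_{I,I'}\|_2\le\prod_{\alpha\in I\cup I'}n_\alpha\cdot\prod_{\alpha\in I}2^{-b_\alpha}\cdot\max_{\mathbf u}\|F_{\mathbf u}\|_2 .
\]
Let $m_i$ be the number of slots of $I'$ at level $i$. Dropping coordinates cannot decrease the value of a product game, and a minimum is at most the geometric mean. By Fact~\ref{fact:rep},
\[
\val\Bigl(\bigotimes_{\alpha\in I'}\G_\alpha\Bigr)\le\min_{i\in[h]}\,(4\cdot2^{-b_i})^{m_i/4}\le\prod_{\alpha\in I'}(4\cdot2^{-b_\alpha})^{1/(4h)} .
\]
Applying Lemma~\ref{lem:hash} to $F_{\mathbf u}$, and then \eqref{eq:b}, we obtain
\[
\|\nu_{I,I'}\|_2\le\prod_{\alpha\in I}n_\alpha2^{-b_\alpha}\prod_{\alpha\in I'}n_\alpha\,sK^{s/2}(4\cdot2^{-b_\alpha})^{1/(8h)}\le(32hd)^{-|I|-|I'|}.
\]
There are $2hd$ slots, so
\[
\|\nu-1\|_1\le\|\nu-1\|_2\le\Bigl(1+\frac{2}{32hd}\Bigr)^{2hd}-1\le e^{1/8}-1<\frac14 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lists}(b)]
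By Lemmas~\ref{lem:conc} and~\ref{lem:spread}, only the size bounds remain. Since $h$ is fixed, $\log K=O(\log s)$. Also $\log n_i\le\beta(b_1+\dots+b_{i-1})$. By induction, $b_i=O(\beta^{i-1}s\log s)$. As $\beta^h=O(\log^{8h}N)=O(s)$, we get $\sum_i\beta b_i\le s^3$ for large $N$. Thus $\log|\Lab|\le s^3$ and $\log|\Psi|\le2ds^3$. A token or its seed takes $O(s^4)$ bits, so $\log|\Y|$ and $\log|\Omega|$ are $O(ds^4)$. There are $2^{O(ds^3)}$ lists, and the whole table can be computed in time $2^{O(ds^4)}$.
\end{proof}

\section{Hardness of approximation (proof of Theorem~\ref{thm:main})}\label{sec:hardness}

To keep the reduction small and deterministic we use walks on expanders.

\begin{fact}\label{fact:walk}
For every finite set $X$ and every $R\ge1$, one can construct a multiset of $|X|^2\,2^{O(R)}$ tuples in $X^R$, in time polynomial in its size, with the following property. For every $B\subseteq X$ with $|B|\le\frac34|X|$, at most a $(7/8)^R$ fraction of the tuples lie in $B^R$.
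\end{fact}

Indeed, take a constant-degree graph on $X\times X$ whose nontrivial normalized eigenvalues have absolute value at most $1/2$~\cite{GG81}, and project its $R$-vertex walks to the first coordinate. A walk stays in a set of density $\rho$ with probability at most $\rho\,(\rho+(1-\rho)/2)^{R-1}$~\cite{AFWZ95}.

\medskip
Given a $d$-list system with $L=|\Lab|$, let $R=Cd\lceil\log(dL)\rceil$, and take $H$ and $\Q$ from Lemma~\ref{lem:gadget}. For a sufficiently large absolute constant $C$ we have $(7/8)^R|\Q|<1$. Let $M=d|\Q|$ and identify the cells with distinct elements of $\Z_M$. The instance is as follows.
\begin{enumerate}
\item The commodities are the pairs in $\Y\times\Z_M$, so $k=M|\Y|$. We call the second component the {\em tag}.
\item Apply Fact~\ref{fact:walk} to $X=\Omega\times\Z_M$. For every test $\psi$ and every resulting tuple $(\omega_r,\sigma_r)_{r\in[R]}$, create a copy of $H$ with unit capacities. In this copy, add the vertices $T_Q$ of each cell to the source sets of the commodities
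\[
a(Q,r)=\bigl(y(\psi,J(Q),\omega_r),\ Q+\sigma_r\bigr),\qquad r\in[R].
\]
\item Add a {\em hub} vertex, and join it to every vertex of every copy by an edge of capacity $2dR$.
\item Add the sink $t$, and join it to the hub by an edge of capacity $k/d$.
\end{enumerate}
A commodity with an empty source set imposes no constraint. It may be omitted from the output and given the empty cut in the analysis.

\begin{lemma}\label{lem:yes}
If the list system is concentrated, then $\OPT\le12\log d+2$.
\end{lemma}

\begin{proof}
Let $Z$ and $j(\cdot)$ witness concentration. Give each commodity in $Z\times\Z_M$ the cut consisting of all vertices but $t$. There are at most $k/d$ such cuts, and they cross only the edge at the sink.

Consider a copy of $H$ belonging to a test $\psi$. If $a(Q,r)\notin Z\times\Z_M$, then $j(\psi)\notin J(Q)$. So Lemma~\ref{lem:gadget}(i), with the label $j(\psi)$, supplies a cut $C_{Q,r}\supseteq T_Q$ in this copy. Give each remaining commodity the union of the cuts supplied for it in all copies. An edge inside a copy then has load at most $12\log d+2$. An edge from a copy to the hub has load at most $2dR$, which is its capacity.
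\end{proof}

\begin{lemma}\label{lem:no}
If the list system is spread, then $\OPT\ge d/3$.
\end{lemma}

\begin{proof}
Suppose that cuts $(C_a)$ have relative load less than $d/3$ everywhere. Let $Z'$ be the set of commodities whose cuts contain the hub. All these cuts cross the edge at the sink, so $|Z'|<k/3$. For an item $y$ let $z(y)$ be the fraction of tags $\sigma$ with $(y,\sigma)\in Z'$. Then $z$ takes values in $[0,1]$ and has mean less than $1/3$.

Put $p(\psi,J)=\Ex_\omega\,z(y(\psi,J,\omega))$, and choose $J(\psi)$ to maximize it. Since the system is spread, $\Ex_\psi\,p(\psi,J(\psi))<1/3+1/4$. Hence some test $\psi$ has $p(\psi,J)\le3/4$ for every list $J$.

For this test and any cell $Q$, the pairs $(\omega,\sigma)$ with $(y(\psi,J(Q),\omega),Q+\sigma)\in Z'$ have density $p(\psi,J(Q))\le3/4$ in $X$. By Fact~\ref{fact:walk} and a union bound over the cells, there is a copy of $H$ in which every cell $Q$ has some commodity $a(Q,r)$ outside $Z'$. Choose one and call it $a(Q)$.

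For fixed $r$, the tag of $a(Q,r)$ determines $Q$. So the map $Q\mapsto a(Q)$ is at most $R$-to-one. The cuts of the chosen commodities avoid the hub. If one of them contains a vertex of the copy, it crosses the edge from that vertex to the hub. Each vertex therefore lies in fewer than $(d/3)\cdot2dR\le d^2R$ of them. Lemma~\ref{lem:gadget}(ii) now gives an edge of capacity $1$ and load at least $d/3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replace every edge of capacity $c$ by a path of $c$ edges of capacity $1$. The cuts using the old edge can be distributed evenly along the path. Conversely, a cut that uses the path can use the old edge instead. So the new optimum is $\lceil\OPT\rceil$, and the bounds of Lemmas~\ref{lem:yes} and~\ref{lem:no} still hold. Their ratio is $\Omega(d/\log d)$.

With Lemma~\ref{lem:lists}(a), the numbers $d$, $L$ and $R$ are constants and the reduction takes polynomial time. Since $d$ is arbitrary, every constant factor is NP-hard.

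Now let $0<\eps<1$ and $h=\lceil4/\eps\rceil$. Apply Lemma~\ref{lem:lists}(b) with $s$ the least power of two that is at least $(\log N)^{9h}$. Then $R=O(ds^3)$, and $H$ has $2^{O(ds^3\log d)}$ vertices. The number of copies, the number of commodities and all capacities are $2^{O(ds^4)}$. The reduction therefore runs in time $2^{O(ds^4)}=2^{\mathrm{polylog}\,N}$, and
\[
\log(n+k)=O(ds^4)=O(d^{1+\eps}).
\]
Thus $(\log(n+k))^{1-\eps}=O(d^{1-\eps^2})=o(d/\log d)$. A polynomial-time $(\log n)^{1-\eps}$-approximation would decide 3-SAT in quasi-polynomial time.
\end{proof}

\section{Rounding and the integrality gap (proof of Theorem~\ref{thm:LP})}\label{sec:LP}

We give the rounding argument in full because, as noted in~\cite{BC09}, one cannot obtain it by merging the vertices of each terminal set.

\begin{proof}[Proof of Theorem~\ref{thm:LP}]
There are polynomially many possible values of $\OPT$, and we try them all. For the correct value, \eqref{eq:LP} is feasible with capacities $c'_e=\lfloor c_e\OPT\rfloor$. A solution can be found in polynomial time, since shortest paths provide a separation oracle.

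For each commodity $a$, independently choose a uniform radius in $(0,1/2)$. Cut the boundary of the ball of this radius around each of its terminal sets, with distances measured by $x_a$. This separates the sets. A vertex is at distance less than $1/2$ from at most one of them, so an edge $e$ is cut with probability at most $4x_{a,e}$. An edge with $c'_e=0$ is never cut. For any other edge, the load is a sum of independent indicators with mean at most $4c'_e$. By the Chernoff bound, for $\rho\ge12$ it exceeds $\rho c'_e$ with probability at most $(12/\rho)^{\rho}$. This is at most $n^{-3}$ for some $\rho=O(\log n/\log\log n)$, and we take a union bound over the edges.

For multicut packing, use for each commodity a random partition into parts of $x_a$-diameter less than $1$ that cuts each edge with probability $O(\log n)\,x_{a,e}$~\cite{Bar96}. The expected load is $O(c'_e\log n)$. By the Chernoff bound, all loads are $O(c'_e\log n)$ with high probability.

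For the gap, take the vertex set $\{0,\dots,k\}^k$, and join vertices at $\ell_\infty$ distance $1$ by edges of capacity $1$. Commodity $a$ separates the two facets on which coordinate $a$ equals $0$ and $k$. The lengths $x_{a,e}=1/k$ satisfy \eqref{eq:LP}. Given an integral solution, let $F_a$ be the indicator of the vertices that cannot reach the first facet in $G-E_a$, extended multilinearly on each unit cube. Then $F_a$ is $0$ on one facet and $1$ on the opposite facet. By the Poincar\'e--Miranda theorem, there is a point $p$ with $F_a(p)=1/2$ for all $a$. If $v$ is a corner of a unit cube containing $p$, then $\|F(p)-F(v)\|_1=k/2$. By convexity, some other corner $v'$ has $\|F(v')-F(v)\|_1\ge k/2$. So the edge $vv'$ has load at least $k/2$, while $n=(k+1)^k$.
\end{proof}

\section{Concluding Remarks}

Theorems~\ref{thm:main} and~\ref{thm:LP} determine the approximability of the SMCP up to a factor of $(\log n)^{o(1)}$. We do not know whether a ratio of $\Omega(\log n/\log\log n)$ is hard, or whether our bound holds under the weaker assumption P$\ne$NP.

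The dependence on $k$ alone is less clear. Our proof gives hardness $(\log k)^{1-\eps}$, while the integrality gap is at least $k/2$. An approximation ratio polylogarithmic in $k$ for general graphs would therefore need a stronger lower bound on $\OPT$ than \eqref{eq:LP} provides.

Finally, our reduction relies on partially labeled vertices. The label extension problem, in which every vertex is either fully labeled or unlabeled, has a constant-factor approximation on trees~\cite{RSS08}. Our result does not settle its approximability on general graphs.

\end{document}
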